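\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,mathrsfs,enumerate,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Linear rough PDEs]{Linear rough partial differential equations: a short proof of well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Diehl, Friz and Stannat on regular and weak solutions of degenerate, linear rough partial differential equations, backward and forward. Existence, uniqueness and stability are all derived from one elementary remainder estimate, applied to a class of systems that is closed under differentiation, adjoints and exponential weights. Rough differential equations enter only through the Feynman--Kac formula. Uniqueness of weak solutions is obtained under the same assumptions as existence.
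\end{abstract}

\keywords{rough partial differential equations, Zakai equation, Feynman--Kac formula, rough paths}
\subjclass[2020]{60L50, 60H15}
\maketitle

\section{Introduction}

Let $X$ be a possibly degenerate diffusion on $\R^d$ with generator $L$. Its transition kernels $P_{s,t}$ solve two problems at once: $u_t=P_{t,T}g$ solves the backward Kolmogorov equation, and $\rho_t=\nu P_{0,t}$ solves the forward equation. In filtering theory both equations acquire a noise term of first order. Freezing the noise to a deterministic rough path $\bW$ leads to the rough partial differential equations (RPDEs)
\begin{align}
-du_t&=Lu_t\,dt+\Gamma_ku_t\,d\bW^k_t, & u_T&=g,\label{back}\\
d\rho_t&=L^*\rho_t\,dt+\Gamma_k^*\rho_t\,d\bW^k_t, & \rho_0&=\nu,\label{forw}
\end{align}
where, summing over repeated indices,
\[
Lu=\tfrac12\operatorname{Tr}(\sigma\sigma^TD^2u)+b\cdot Du+cu,\qquad \Gamma_ku=\beta_k\cdot Du+\gamma_ku .
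\]
Diehl, Friz and Stannat \cite{DFS} interpreted these as rough integral equations and established the following result. We state it loosely here. The precise versions are Theorems \ref{thm:back} and \ref{thm:forw}, which correspond to \cite[Theorems 9 and 16]{DFS}.

\begin{theorem}\label{thm:main}
Let the coefficients be sufficiently regular, with no ellipticity assumed. Equation \eqref{back} has a unique weak solution for bounded continuous $g$, and \eqref{forw} has a unique measure-valued solution for every finite measure $\nu$. For regular data, both equations have a unique regular solution. All these solutions are continuous in $\bW$ and are given by Feynman--Kac formulae.
\end{theorem}

The proof in \cite{DFS} starts from the Feynman--Kac formula. It analyses the flow of a rough differential equation driven jointly by $\bW$ and a Brownian motion \cite{DOR}, together with its inverse and its Jacobian. Moments are controlled by the tail estimates of \cite{CLL}, and uniqueness follows from rough product rules. Later proofs build on the rough stochastic calculus of \cite{FHL}. The regular backward equation is treated in \cite{BFS} through differentiability of rough SDEs in a parameter and John--Nirenberg inequalities, and the measure-valued equation in \cite{BFLZ} by duality. These works also allow time-dependent coefficients, which we do not consider.

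There is also an Eulerian approach, through the unbounded rough drivers of \cite{BG,DGHT}. It has mostly been developed in Lebesgue and Sobolev spaces; see \cite{HN} for elliptic $L$, \cite{GLN} for $\sigma=0$, and the related variational theory in \cite{FNS}. Closest to the present paper is the work of Coghi and Nilssen \cite[Section 5]{CN}. They combine smooth approximation, the a priori estimate of \cite{DGHT} and duality to solve the measure-valued equation for sufficiently smooth coefficients.

\medskip
Our strategy is to prove one statement, that the forward equation is well posed for measures, but to prove it for weakly coupled \emph{systems}. This takes three steps.
\begin{enumerate}[(1)]
\item The remainder in the Davie expansion of a solution is bounded by the mass of the solution (Lemma \ref{lem:apriori}).
\item For smooth drivers, the second moment of the classical Feynman--Kac weight is the mass of a solution of another system. So step (1) bounds it in terms of the rough path norm (Lemma \ref{lem:smooth}).
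\item We test a solution against a backward solution whose coefficients are mollified at a small scale. The errors are of order one, whatever the scale, and can be absorbed on short intervals. This gives uniqueness (Lemma \ref{lem:unique}), and compactness then gives existence and stability (Proposition \ref{prop:P}).
\end{enumerate}
The rest of Theorem \ref{thm:main} is algebra. A weak backward solution, multiplied by a weight and read backwards in time, is a measure-valued solution of the adjoint system. The derivatives of a backward solution solve a larger system of the same kind. Thus we need no rough flows, no Gaussian tail estimates, no stochastic sewing and no rough product rule. The continuity of the It\^o--Lyons map is used only in Section \ref{sec:rsde}, for the rough SDE in the Feynman--Kac formula.

Several of the ingredients are known. Step (1) is the estimate of \cite{BG,DGHT}, whose bisection argument goes back to Davie \cite{Davie}; we include its proof. Squaring a solution and testing with a constant is how energy estimates are obtained in \cite{BG,DGHT,HN}, and step (2) transfers this idea to the Feynman--Kac weight. Uniqueness by duality is the method of \cite{DFS}, and the bounds in step (3) are commutator estimates in the spirit of \cite{DL}. What we add is the reduction to one statement about systems, and the form of steps (2) and (3), which costs no extra regularity.

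\subsection{Notation}

We write $\|\cdot\|_n$ for the norm of $C^n_b=C^n_b(\R^d;\R^N)$ and $\langle\cdot,\cdot\rangle$ for the Lebesgue pairing. A function $\varphi\in C^n$ belongs to $C^n_{\exp}$ if $|D^j\varphi(x)|\le Re^{-|x|/R}$ for $j\le n$ and some $R$. A subset of $C^n_{\exp}$ is bounded if one $R$ serves for all its elements. The spaces $C^{0,n}_b$ and $C^{0,n}_{\exp}$ consist of functions of $(t,x)$ whose spatial derivatives up to order $n$ are jointly continuous and obey the corresponding bounds uniformly in $t$. A \emph{weight} is a function $w(x)=\exp(\lambda\sqrt{1+|x|^2})$ with $\lambda\in\R$. Measures are finite, and may be signed or vector-valued; $|\rho|$ is the total variation norm.

Let $f^{(\ell)}$ be the mollification of $f$ at scale $\ell\le1$, by a fixed $C_c^\infty$ kernel of integral one whose first and second moments vanish. For $n\le3$,
\begin{equation}\label{moll}
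\|f-f^{(\ell)}\|_j\lesssim\ell^{n-j}\|f\|_n\quad(j\le n),\qquad \|f^{(\ell)}\|_j\lesssim\ell^{n-j}\|f\|_n\quad(j\ge n).
\end{equation}

\subsubsection*{Rough paths}
Throughout, $\alpha\in(1/3,1/2]$, $h=t-s\geq0$, and $\bW=(W,\WW)$ is a weakly geometric $\alpha$-H\"older rough path on $[0,T]$. Thus
\[
\WW^{jk}_{s,t}-\WW^{jk}_{s,r}-\WW^{jk}_{r,t}=W^j_{s,r}W^k_{r,t},\qquad \WW^{jk}_{s,t}+\WW^{kj}_{s,t}=W^j_{s,t}W^k_{s,t}.
\]
By $\bW^m\to\bW$ we mean uniform convergence with bounded $\alpha$-H\"older rough path norms. This is implied by convergence in the rough path metric. Every $\bW$ is such a limit of $C^1$ paths, with norms controlled by that of $\bW$ \cite[Chapter 2]{FH}.

A pair $Y=(Y^k,Y^{kj})$ is \emph{controlled} if $Y^{kj}_{s,t}=O(h^\alpha)$ and $Y^k_{s,t}-Y^{kj}_sW^j_{s,t}=O(h^{2\alpha})$. The sum of the best constants is $\|Y\|_{W,\alpha}$. The rough integral is characterised by the first of the following identities \cite[Theorem 4.10]{FH}, and the second follows from $\WW^{jk}+\WW^{kj}=W^jW^k$:
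\begin{equation}\label{rint}
\begin{aligned}
\int_s^tY^k\,d\bW^k&=Y^k_sW^k_{s,t}+Y^{kj}_s\WW^{jk}_{s,t}+O(\|Y\|_{W,\alpha}h^{3\alpha})\\
&=Y^k_tW^k_{s,t}-Y^{kj}_t\WW^{kj}_{s,t}+O(\|Y\|_{W,\alpha}h^{3\alpha}).
\end{aligned}
\end{equation}
Define the reversed path $\hat\bW$ by $\hat W_{T-t,T-s}=W_{s,t}$ and $\hat\WW^{jk}_{T-t,T-s}=\WW^{kj}_{s,t}$. Then $Y$ is controlled by $W$ if and only if $\hat Y=(Y^k_{T-\cdot},-Y^{kj}_{T-\cdot})$ is controlled by $\hat W$, with comparable seminorms. By \eqref{rint},
\begin{equation}\label{rev}
\int_s^tY^k\,d\bW^k=\int_{T-t}^{T-s}\hat Y^k\,d\hat\bW^k .
\end{equation}

\subsubsection*{Systems}
Consider operators $V=v\cdot D+\kappa$ on $\R^N$-valued functions, where $v$ is a vector field and $\kappa$ takes values in the $N\times N$ matrices. We write $V\in\cV^n$ if $v\in C_b^{n+1}$ and $\kappa\in C^n_b$. A \emph{system} $\cS$ consists of a rough path $\bW$ and finitely many operators
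\[
V_0=v_0\cdot D+\kappa_0\in\cV^0,\qquad \Sigma_i=\sigma_i\cdot D+\kappa_i\in\cV^1,\qquad \Gamma_k=\beta_k\cdot D+\gamma_k\in\cV^2 .
\]
We put
\[
L=\tfrac12\Sigma_i\Sigma_i+V_0,\qquad A_{s,t}=W^k_{s,t}\Gamma_k+\WW^{jk}_{s,t}\Gamma_j\Gamma_k .
\]
The \emph{size} of $\cS$ is the sum of the norms of the coefficients in these spaces and the rough path norm of $\bW$. Unless indicated, constants depend only on the size, $\alpha$, $T$ and the dimensions. We call $\cS$ \emph{$n$-regular} if, in addition, all coefficients of $V_0$, $\Sigma_i$, $\Gamma_k$ lie in $C^n_b$, $C_b^{n+1}$, $C_b^{n+2}$ respectively. Equations \eqref{back} and \eqref{forw} correspond to $N=1$, $\kappa_i=0$, $\kappa_0=c$ and $v_0=b-\frac12(\sigma_i\cdot D)\sigma_i$.

Three operations, applied to each of $V_0,\Sigma_i,\Gamma_k$, produce new systems.
\begin{enumerate}[(a)]
\item \emph{Weights.} The system $\cS^w$ has operators $w^{-1}Vw=V+v\cdot D\log w$. It is $n$-regular if $\cS$ is.
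\item \emph{Adjoint.} The system $\hat\cS$ has operators $V^*=-v\cdot D-\operatorname{div}v+\kappa^T$ and driver $\hat\bW$.
\item \emph{Prolongation.} For $0<\delta\le1$ let $J_\delta f=(f,\delta\partial_1f,\dots,\delta\partial_df)$. Since
\begin{equation}\label{prol}
\delta\partial_l(Vf)=V(\delta\partial_lf)+(\partial_lv^p)\,\delta\partial_pf+(\delta\partial_l\kappa)f,
\end{equation}
we have $J_\delta V=V'J_\delta$ for an operator $V'$ of the same form, with the same vector field. If $\cS$ is $(n+1)$-regular, these operators form an $n$-regular system $\cS'$.
\end{enumerate}
We set $|f|_{n,\delta}=\|J_\delta^nf\|_0$, which is comparable to $\max_{j\le n}\delta^j\|D^jf\|_0$.

A system is \emph{smooth} if its coefficients are in $C_b^\infty$ and $W\in C^1$. A sequence of smooth systems $\cS^m$ of bounded size \emph{approximates} $\cS$ if $\bW^m\to\bW$ and the coefficients converge locally uniformly, together with the derivatives that enter the size. Mollifying the coefficients gives such a sequence. Operations (a) and (b) preserve approximation, and (c) commutes with mollification.

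\subsubsection*{Davie solutions}
For a weakly continuous path $\rho$ of $\R^N$-valued measures on a compact interval, put
\begin{gather*}
R^1_{s,t}(f)=\rho_t(f)-\rho_s(f),\qquad R^2_{s,t}(f)=R^1_{s,t}(f)-W^k_{s,t}\rho_s(\Gamma_kf),\\
R^3_{s,t}(f)=R^1_{s,t}(f)-\rho_s(A_{s,t}f)-\int_s^t\rho_r(Lf)\,dr .
\end{gather*}
Note that $\sup_t|\rho_t|<\infty$, by the uniform boundedness principle. We call $\rho$ a \emph{Davie solution} of $\cS$ if there is $K<\infty$ with $|R^3_{s,t}(f)|\le Kh^{3\alpha}\|f\|_3$ for all $s\le t$ and $f\in C^3_b$.

If $W\in C^1$ and $\partial_t\rho_t(f)=\rho_t(Lf+\dot W^k_t\Gamma_kf)$ for all $f\in C^2_b$, then $\rho$ is a Davie solution. Indeed, in that case
\[
R^3_{s,t}(f)=\int_s^tR^1_{s,r}(\Gamma_kf)\,dW^k_r-\WW^{jk}_{s,t}\rho_s(\Gamma_j\Gamma_kf)=O(h^2\|f\|_3).
\]

\section{The backward equation}

We begin with a smooth system. Let $B$ be a Brownian motion, and let $(X,\Phi)$ solve
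\begin{align*}
dX&=v_0(X)\,dt+\sigma_i(X)\circ dB^i+\beta_k(X)\dot W^k\,dt, & X_s&=x,\\
d\Phi&=\Phi\,\big(\kappa_0(X)\,dt+\kappa_i(X)\circ dB^i+\gamma_k(X)\dot W^k\,dt\big), & \Phi_s&=\Id .
\end{align*}
Define matrix-valued kernels by $P_{s,t}f(x)=\E[\Phi_tf(X_t)]$. By It\^o's formula, $\partial_tP_{s,t}f=P_{s,t}(L+\dot W^k_t\Gamma_k)f$, so each row of $t\mapsto P_{s,t}(x,\cdot)$ is a Davie solution.

We also use Kolmogorov's classical theorem, applied to the diffusion $(X,\Phi)$ (see \cite[Chapter V]{Krylov}). For $g\in C_b^\infty$, the function $u_s=P_{s,t}g$ is the unique solution of
\[
-\partial_su_s=(L+\dot W^k_s\Gamma_k)u_s,\qquad u_t=g,
\]
with bounded spatial derivatives of all orders. Write $P^w$, $\hat P$, $P'$ for the kernels of $\cS^w$, $\hat\cS$, $\cS'$. For $f\in C_b^\infty$, $\varphi\in C_c^\infty$ and decaying weights $w$, we get
\begin{equation}\label{ident}
\begin{aligned}
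P_{s,t}f&=P_{s,r}P_{r,t}f, &\qquad P_{s,t}(wf)&=wP^w_{s,t}f,\\
J_\delta P_{s,t}f&=P'_{s,t}J_\delta f, & \langle\varphi,P_{s,t}f\rangle&=\langle\hat P_{T-t,T-s}\varphi,f\rangle .
\end{aligned}
\end{equation}
The first three identities follow from uniqueness. For the last, differentiate $\langle\hat P_{T-r,T-s}\varphi,P_{r,t}f\rangle$ in $r$ and integrate by parts. This is allowed because, by the second identity, the first factor decays exponentially with all its derivatives.

The next lemma gives bounds that involve $W$ only through its rough path norm. For a function $u$ of $(t,x)$, put
\[
Q^0_{s,t}=u_t,\quad Q^1_{s,t}=u_s-u_t,\quad Q^2_{s,t}=Q^1_{s,t}-W^k_{s,t}\Gamma_ku_t,\quad Q^3_{s,t}=Q^1_{s,t}-A_{s,t}u_t-\int_s^tLu_r\,dr.
\]

\begin{lemma}\label{lem:smooth}
Let $\cS$ be smooth.
\begin{enumerate}[(i)]
\item For every weight $w$,
\begin{equation}\label{weight}
\int w(y)\,|P_{s,t}(x,dy)|\le C_w\,w(x).
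\end{equation}
\item Suppose that $\cS$ and its first three $\delta$-prolongations have size at most $\Lambda$. Let $g\in C_b^\infty$ and $u_s=P_{s,\tau}g$. Then, with $C$ depending on $\Lambda$ but not on $\delta$,
\begin{equation}\label{Q}
|Q^i_{s,t}|_{3-i,\delta}\le C\,(h^\alpha/\delta)^i\,|g|_{3,\delta},\qquad i=0,1,2,3,\quad s\le t\le\tau.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma \ref{lem:apriori} of the Appendix, which depends on nothing in this section.

(i) Let $\xi$ be a row of $\Phi$. For matrix-valued $F$, put $\mu_t(F)=\E[\xi_tF(X_t)\xi_t^T]$. By It\^o's formula, $\mu$ is a Davie solution of the system obtained by replacing each $V$ with $F\mapsto v\cdot DF+\kappa F+F\kappa^T$. This system has comparable size. Moreover $|\mu_t|\le\E|\xi_t|^2=\mu_t(\Id)$. So Lemma \ref{lem:apriori}, tested with the constant function $\Id$, gives
\[
\mu_t(\Id)\le\mu_r(\Id)+C(t-r)^\alpha\sup_{[r,t]}\mu(\Id).
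\]
Hence $\mu(\Id)$ at most doubles on any interval of length $(2C)^{-1/\alpha}$, and $\E|\Phi_t|^2\lesssim1$. By the chain rule, the matrix process of $\cS^w$ is $\Phi_tw(X_t)/w(x)$. The same bound for $\cS^w$ therefore gives \eqref{weight}.

(ii) Normalise $|g|_{3,\delta}=1$. The case $i=0$ is (i) for the third prolongation, with $w=1$. For $i=1,2,3$, apply Lemma \ref{lem:apriori} to the kernels of the $(3-i)$-th prolongation started at $(s,x)$, with test function $f=J_\delta^{3-i}u_t$. Here $\|f\|_i\lesssim\delta^{-i}$. For $i=1,2$ we have $R^i_{s,t}(f)=J_\delta^{3-i}Q^i_{s,t}(x)$ by \eqref{ident}, and \eqref{Q} follows. For $i=3$,
\[
Q^3_{s,t}(x)=R^3_{s,t}(u_t)+\int_s^t\big[R^1_{s,r}(Lu_t)-LQ^1_{r,t}(x)\big]\,dr .
\]
The integrand is $O(h^\alpha\delta^{-3})$, since $\|Lu_t\|_1\lesssim\delta^{-1}\|L'J_\delta u_t\|_0\lesssim\delta^{-3}$ and $\|Q^1_{r,t}\|_2\lesssim h^\alpha\delta^{-3}$. Finally $1+\alpha\ge3\alpha$.
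\end{proof}

These kernels have a limit for rough drivers. The following proposition is proved in Section \ref{sec:prop}.

\begin{proposition}\label{prop:P}
Every system $\cS$ has matrix-valued kernels $P_{s,t}(x,dy)$ with the following properties.
\begin{enumerate}[(i)]
\item For every measure $\nu$, the path $t\mapsto\nu P_{s,t}$ is the unique Davie solution on $[s,T]$ that starts from $\nu$. The bound \eqref{weight} holds.
\item For $g\in C_b$, the function $P_{s,t}g(x)$ is continuous in $(s,t,x)$. Suppose that $\cS^m$ approximates $\cS$, or that $\cS^m$ has the operators of $\cS$ and $\bW^m\to\bW$. If $g^m\in C_b$ converge to $g$ boundedly and locally uniformly, then $P^m_{s,t}g^m(x)\to P_{s,t}g(x)$ locally uniformly in $(s,t,x)$.
\item The identities \eqref{ident} hold for $f\in C_b$ and $\varphi\in C^0_{\exp}$. In the one involving $J_\delta$, we assume that $\cS$ is $1$-regular and $f\in C^1_b$.
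\end{enumerate}
\end{proposition}

We return to the scalar equation \eqref{back}, under the basic assumption of \cite{DFS}:
\begin{equation}\label{ass}
\sigma_i,\beta_k\in C^3_b,\qquad b,c\in C^1_b,\qquad\gamma_k\in C^2_b .
\end{equation}

\begin{definition}[{\bf weak backward solution}]
A function $u\in C_b([0,T]\times\R^d)$ is a weak solution of \eqref{back} if, for every $\varphi\in C^3_{\exp}$, the pair $Y^\varphi=(\langle u,\Gamma_k^*\varphi\rangle,-\langle u,\Gamma_j^*\Gamma_k^*\varphi\rangle)$ is controlled and
\[
\langle u_t,\varphi\rangle=\langle g,\varphi\rangle+\int_t^T\langle u_r,L^*\varphi\rangle\,dr+\int_t^T\langle u_r,\Gamma_k^*\varphi\rangle\,d\bW^k_r,\qquad 0\le t\le T.
\]
\end{definition}

\begin{definition}[{\bf regular backward solution}]\label{def:regback}
A function $u\in C_b^{0,2}$ is a regular solution of \eqref{back} if, for every $x$, the pair $Y^x=(\Gamma_ku(\cdot,x),-\Gamma_k\Gamma_ju(\cdot,x))$ is controlled and
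\[
u_t(x)=g(x)+\int_t^TLu_r(x)\,dr+\int_t^T\Gamma_ku_r(x)\,d\bW^k_r,\qquad 0\le t\le T.
\]
\end{definition}

\begin{theorem}\label{thm:back}
Assume \eqref{ass}. Let $g\in C_b$ and put $u^\bW_t=P_{t,T}g$.
\begin{enumerate}[(i)]
\item {\bf Stability.} The function $u^\bW$ is bounded and continuous, and
\begin{equation}\label{FK}
u^\bW_t(x)=\E^{t,x}\Big[g(X_T)\exp\Big(\int_t^Tc(X_r)\,dr+\int_t^T\gamma_k(X_r)\,d\bW^k_r\Big)\Big],
\end{equation}
where $dX=b(X)\,dt+\sigma(X)\,dB+\beta(X)\,d\bW$ in the sense of Section \ref{sec:rsde}. For $W\in C^1$ this is the classical formula. If $\bW^m\to\bW$, then $u^{\bW^m}\to u^\bW$ locally uniformly. The convergence is uniform if $g$ is uniformly continuous.
\item {\bf Weak solution.} The function $u^\bW$ is the unique weak solution of \eqref{back}. The seminorm $\|Y^\varphi\|_{W,\alpha}$ is bounded on bounded subsets of $C^3_{\exp}$.
\item {\bf Regular solution.} Let $n\ge3$, and assume $\sigma_i\in C_b^{n+1}$, $\beta_k,\gamma_k\in C_b^{n+2}$ and $b,c,g\in C^n_b$. Then $u^\bW\in C_b^{0,n}$, and $u^\bW$ is the unique regular solution with $\sup_x\|Y^x\|_{W,\alpha}<\infty$. If $g\in C^n_{\exp}$, then $u^\bW\in C^{0,n}_{\exp}$ and $\|Y^x\|_{W,\alpha}$ decays exponentially in $x$.
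\end{enumerate}
\end{theorem}

\begin{remark}
The case $n=4$ contains \cite[Theorem 9(iii)]{DFS}. Uniqueness in (ii) is stated in \cite{DFS} under \eqref{ass}, but the argument there uses regular forward solutions, which need more derivatives. We prove it as stated.

Two points in \cite{DFS} need correcting. First, the convergence in (i) cannot be uniform for all $g\in C_b$. For $L=0$, $\Gamma=\partial_x$, $W^m_t=t/m$ and $g(x)=\sin x^2$, we have $u_0^{\bW^m}=g(\cdot+T/m)$, which does not converge uniformly. Second, the sign and the order of indices of the Gubinelli derivatives in Definitions \ref{def:regback} and \ref{def:regforw} are those dictated by the equations, and differ from the printed ones.
\end{remark}

\begin{proof}
(i) This is Proposition \ref{prop:P}(ii) together with Lemma \ref{lem:FK}.

The arguments for (ii) and (iii) apply to any system with $N=1$, assumed $n$-regular in (iii).

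(ii) The elements of $C^3_{\exp}$ are the products $\varphi=wf$ with $w$ a decaying weight and $f\in C^3_b$. On a bounded subset, $w$ can be fixed and $\|f\|_3$ stays bounded. Given $u\in C_b([0,T]\times\R^d)$, put $\rho_t=u_{T-t}\,w\,dx$, so that
\[
\langle u_{T-t},V^*\varphi\rangle=\rho_t(w^{-1}V^*wf).
\]
By \eqref{rev} and Lemma \ref{lem:equiv}, $u$ is a weak solution if and only if, for each such $w$, the path $\rho$ is a Davie solution of $(\hat\cS)^w$ starting from $gw\,dx$. By Proposition \ref{prop:P}, this holds if and only if, for all $f$,
\[
\langle u_{T-t},wf\rangle=\langle gw,\hat P^w_{0,t}f\rangle=\langle g,\hat P_{0,t}(wf)\rangle=\langle P_{T-t,T}g,wf\rangle ,
\]
that is, if and only if $u=u^\bW$. The bound on $Y^\varphi$ is the last statement of Lemma \ref{lem:equiv}.

(iii) {\bf Existence.} The system is $n$-regular. Take $\delta=1$ and apply Proposition \ref{prop:P}(iii) $n$ times. This gives $J_1^nu^\bW_t=P^{(n)}_{t,T}J_1^ng$, where $P^{(n)}$ belongs to the $n$-th prolongation. Hence $u^\bW\in C_b^{0,n}$.

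Now mollify $g$ and the coefficients, and approximate $\bW$ by $C^1$ paths. By the same identity and Proposition \ref{prop:P}(ii), the smooth solutions converge to $u^\bW$ locally uniformly with $n\ge3$ derivatives. So \eqref{Q} holds for $u^\bW$, with $\delta=1$. The bounds on $\Gamma_k\Gamma_jQ^1$ and $\Gamma_kQ^2$ show that $Y^x$ is controlled, uniformly in $x$. The bound on $Q^3$ and the second line of \eqref{rint} give the integral equation.

If $g\in C^n_{\exp}$, write $g=wf$ with $w$ decaying and $f\in C^n_b$. Then $u^\bW_t=wP^w_{t,T}f$, and the bounds just proved for $\cS^w$ give the exponential decay.

{\bf Uniqueness.} Let $u$ be a regular solution with $\sup_x\|Y^x\|_{W,\alpha}<\infty$. By \eqref{rint}, $\|Q^3_{s,t}\|_0=O(h^{3\alpha})$. For $\rho$ as in (ii), integration by parts gives $R^3_{T-t,T-s}(f)=\langle Q^3_{s,t},wf\rangle$. So $\rho$ is a Davie solution of $(\hat\cS)^w$, and $u=u^\bW$ as in (ii).
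\end{proof}

\section{The forward equation}

We now turn to \eqref{forw}. Paths of measures are compared in the metric
\[
d(\rho,\tilde\rho)=\sup_{t\le T}\,\sup_{\|f\|_1\le1}|\rho_t(f)-\tilde\rho_t(f)| .
\]

\begin{definition}[{\bf measure-valued forward solution}]\label{def:meas}
A weakly continuous path of measures $\rho$ is a measure-valued solution of \eqref{forw} if, for every $f\in C^3_b$, the pair $Y^f=(\rho(\Gamma_kf),\rho(\Gamma_j\Gamma_kf))$ is controlled and
\[
\rho_t(f)=\nu(f)+\int_0^t\rho_r(Lf)\,dr+\int_0^t\rho_r(\Gamma_kf)\,d\bW^k_r,\qquad0\le t\le T .
\]
\end{definition}

\begin{definition}[{\bf regular forward solution}]\label{def:regforw}
A function $p\in C_b^{0,2}$ is a regular solution of \eqref{forw} with initial density $p_0$ if, for every $x$, the pair $Y^x=(\Gamma_k^*p(\cdot,x),\Gamma_k^*\Gamma_j^*p(\cdot,x))$ is controlled and
\[
p_t(x)=p_0(x)+\int_0^tL^*p_r(x)\,dr+\int_0^t\Gamma_k^*p_r(x)\,d\bW^k_r,\qquad0\le t\le T .
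\]
\end{definition}

\begin{theorem}\label{thm:forw}
Assume \eqref{ass}. Let $\nu$ be a finite measure and put $\rho^\bW_t=\nu P_{0,t}$.
\begin{enumerate}[(i)]
\item {\bf Stability.} The path $\rho^\bW$ is weakly continuous. For $f\in C_b$, and $X$ as in Theorem \ref{thm:back},
\[
\rho^\bW_t(f)=\int\E^{0,x}\Big[f(X_t)\exp\Big(\int_0^tc(X_r)\,dr+\int_0^t\gamma_k(X_r)\,d\bW^k_r\Big)\Big]\,\nu(dx).
\]
In particular $\rho^\bW_t\ge0$ if $\nu\ge0$. If $\bW^m\to\bW$, then $d(\rho^{\bW^m},\rho^\bW)\to0$.
\item {\bf Measure-valued solution.} The path $\rho^\bW$ is the unique measure-valued solution of \eqref{forw}, and $\|Y^f\|_{W,\alpha}\lesssim|\nu|\,\|f\|_3$.
\item {\bf Regular solution.} Let $n\ge3$, and assume $\sigma_i,\gamma_k\in C_b^{n+2}$, $\beta_k\in C_b^{n+3}$, $b\in C_b^{n+1}$ and $c\in C^n_b$. If $\nu$ has a density $p_0\in C^n_{\exp}$, then $\rho^\bW$ has a density $p\in C^{0,n}_{\exp}$. It is a regular solution, and $\|Y^x\|_{W,\alpha}$ decays exponentially in $x$. No other regular solution satisfies $\sup_x\|Y^x\|_{W,\alpha}<\infty$.
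\end{enumerate}
\end{theorem}

\begin{remark}
For $n=4$, the assumptions in (iii) are those of \cite[Theorem 16(iii)]{DFS}. In (ii), uniqueness is proved there for smoother coefficients and under a uniform bound on $Y^f$. Neither restriction is needed here.
\end{remark}

\begin{proof}
(i) Continuity is part of Proposition \ref{prop:P}(i), and the formula is Lemma \ref{lem:FK}. For stability, take any times $t_m$ and functions $f_m$ with $\|f_m\|_1\le1$. Every subsequence has a further subsequence along which $f_m$ converges locally uniformly. Along it, $P^m_{0,t_m}f_m-P_{0,t_m}f_m\to0$ boundedly and pointwise, by Proposition \ref{prop:P}. Integrate against $\nu$.

(ii) This is Proposition \ref{prop:P}(i) together with Lemma \ref{lem:equiv}.

(iii) By \eqref{ident}, $\rho^\bW_t$ has the density $p_t=\hat P_{T-t,T}p_0$. By \eqref{rev}, a function is a regular forward solution if and only if its time reversal is a regular backward solution for $\hat\cS$. The assumptions make $\hat\cS$ an $n$-regular system, so the proof of Theorem \ref{thm:back}(iii) gives all the claims.
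\end{proof}

Theorem \ref{thm:main} follows. We also record the duality between the two equations, which is the identity $P_{0,t}P_{t,T}=P_{0,T}$.

\begin{corollary}[Duality]
Under \eqref{ass}, we have $\rho^\bW_t(u^\bW_t)=\nu(u^\bW_0)$ for all $t\in[0,T]$.
\end{corollary}

\section{Appendix}

\subsection{Davie solutions}

Here $\cS$ is an arbitrary system. Note that $\|\Gamma_kf\|_i\lesssim\|f\|_{i+1}$ for $i\le2$, and that $\|Lf\|_0\lesssim\|f\|_2$.

\begin{lemma}[A priori estimate]\label{lem:apriori}
Let $\rho$ be a Davie solution on an interval $I$, and let $M=\sup_I|\rho_t|$. Then
\[
|R^i_{s,t}(f)|\lesssim M\,h^{i\alpha}\,\|f\|_i,\qquad i=1,2,3 .
\]
\end{lemma}

\begin{proof}
Let $\varepsilon\in(0,1]$ be a constant, to be chosen below. The bounds are trivial for $h^\alpha>\varepsilon$, so we may assume $|I|^\alpha\le\varepsilon$. Let $K<\infty$ be the best constant in the definition of a Davie solution on $I$.

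Split $f=(f-f^{(\ell)})+f^{(\ell)}$ with $\ell=h^\alpha/\varepsilon$. Estimate the first part using $|\rho_t|\le M$ only, and expand the second part up to the remainder $R^3$. By \eqref{moll} and $h\le h^{2\alpha}$,
\begin{align*}
|R^1_{s,t}(f)|&\lesssim\big(M\ell+Mh^\alpha+Mh^{2\alpha}\ell^{-1}+Kh^{3\alpha}\ell^{-2}\big)\|f\|_1\lesssim(M\varepsilon^{-2}+K\varepsilon)\,h^\alpha\|f\|_1,\\
|R^2_{s,t}(f)|&\lesssim\big(M\ell^2+Mh^\alpha\ell+Mh^{2\alpha}+Kh^{3\alpha}\ell^{-1}\big)\|f\|_2\lesssim(M\varepsilon^{-2}+K\varepsilon)\,h^{2\alpha}\|f\|_2 .
\end{align*}
Chen's relation gives
\[
R^3_{s,t}(f)=R^3_{s,r}(f)+R^3_{r,t}(f)+W^k_{r,t}R^2_{s,r}(\Gamma_kf)+\WW^{jk}_{r,t}R^1_{s,r}(\Gamma_j\Gamma_kf).
\]
Taking for $r$ the midpoint of $[s,t]$, we find
\[
K\le2^{1-3\alpha}K+C(M\varepsilon^{-2}+K\varepsilon).
\]
Since $3\alpha>1$, we can choose $\varepsilon$ with $2^{1-3\alpha}+C\varepsilon<1$. Then $K\lesssim M$, and all three bounds follow.
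\end{proof}

\begin{lemma}\label{lem:equiv}
A weakly continuous path $\rho$ on $[0,T]$ is a Davie solution if and only if it is a solution in the sense of Definition \ref{def:meas}, with $\nu=\rho_0$. In that case $\|Y^f\|_{W,\alpha}\lesssim\sup_t|\rho_t|\,\|f\|_3$.
\end{lemma}

\begin{proof}
For a Davie solution, Lemma \ref{lem:apriori} bounds $R^1(\Gamma_j\Gamma_kf)$ and $R^2(\Gamma_kf)$. This is the stated bound on $Y^f$. The bound on $R^3$ and \eqref{rint} then give the integral equation.

Conversely, $f\mapsto\|Y^f\|_{W,\alpha}$ is a supremum of continuous seminorms on the Banach space $C^3_b$, and it is finite everywhere. By the uniform boundedness principle it is $O(\|f\|_3)$. Now \eqref{rint} gives the required bound on $R^3$.
\end{proof}

\begin{lemma}[Uniqueness]\label{lem:unique}
A Davie solution on $[a,T]$ with $\rho_a=0$ vanishes identically.
\end{lemma}

\begin{proof}
Fix $\tau\in(a,T]$ and let $M=\sup_{[a,\tau]}|\rho_t|$. Take $g\in C_c^\infty$ with $\|g\|_0\le1$, and choose $\delta$ so small that $|g|_{3,\delta}\le2$. We shall show that
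\begin{equation}\label{goal}
|\rho_\tau(g)|\le CM(\tau-a),
\end{equation}
with $C$ independent of $g$, $\delta$ and $\tau$. This implies $M\le CM(\tau-a)$. So $\rho$ vanishes on an interval of fixed length, and iteration proves the lemma.

\smallskip
{\bf The test function.} A bar will indicate that the coefficients of an operator are mollified at scale $\delta$. By \eqref{prol}, the matrix coefficients of the iterated $\delta$-prolongations of $\bar V$ are linear combinations of entries of $\delta^jD^j\kappa^{(\delta)}$ and $\delta^jD^{j+1}v^{(\delta)}$, $j\ge0$. For $V\in\cV^n$, each of these is bounded in $C^n_b$ uniformly in $\delta$, by \eqref{moll}. Thus each prolongation of the mollified system has size bounded independently of $\delta$.

Take $C^1$ paths $\bW^m\to\bW$, and solve the backward equation for the mollified operators, with driver $W^m$ and value $g$ at time $\tau$. By Lemma \ref{lem:smooth}, the solutions are equicontinuous in time, and each spatial derivative is bounded uniformly in $m$. A subsequence therefore converges locally uniformly, with all spatial derivatives. The limit $u$ has $u_\tau=g$. Its remainders $Q^i$, formed with $\bar L$, $\bar\Gamma_k$ and $\bW$, satisfy
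\begin{equation}\label{Qbar}
|Q^i_{s,t}|_{3-i,\delta}\lesssim(h^\alpha/\delta)^i,\qquad i=0,1,2,3 .
\end{equation}

\smallskip
{\bf The errors.} For $V\in\cV^n$ and $i\le n\le2$, Leibniz' rule and \eqref{moll} give
\[
\|(V-\bar V)f\|_i\lesssim\delta^{n-i}|f|_{i+1,\delta},\qquad|\bar Vf|_{i,\delta}\lesssim\delta^{-1}|f|_{i+1,\delta}.
\]
Put $\Delta_k=\Gamma_k-\bar\Gamma_k$ and $\Delta_{jk}=\Gamma_j\Gamma_k-\bar\Gamma_j\bar\Gamma_k=\Gamma_j\Delta_k+\Delta_j\bar\Gamma_k$. Splitting $\Sigma_i\Sigma_i-\bar\Sigma_i\bar\Sigma_i$ in the same way, we obtain
\begin{equation}\label{Delta}
\begin{gathered}
\|\Delta_kf\|_i\lesssim\delta^{2-i}|f|_{i+1,\delta}\quad(i\le2),\qquad\|\Delta_{jk}f\|_i\lesssim\delta^{1-i}|f|_{i+2,\delta}\quad(i\le1),\\
\|(L-\bar L)f\|_0\lesssim|f|_{2,\delta}.
\end{gathered}
\end{equation}

\smallskip
{\bf The pairing.} For $a\le s\le t\le\tau$, define
\[
\Theta_{s,t}=\rho_t(u_t)-\rho_s(u_s)-\rho_s\big(W^k_{s,t}\Delta_ku_t+\WW^{jk}_{s,t}\Delta_{jk}u_t\big)-\int_s^t\rho_r\big((L-\bar L)u_r\big)\,dr .
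\]
Since $\rho_t(u_t)-\rho_s(u_s)=R^1_{s,t}(u_t)-\rho_s(Q^1_{s,t})$, we have
\[
\Theta_{s,t}=R^3_{s,t}(u_t)-\rho_s(Q^3_{s,t})+\int_s^t\big[R^1_{s,r}(\bar Lu_r)-\rho_r(LQ^1_{r,t})\big]\,dr .
\]
By Lemma \ref{lem:apriori} and \eqref{Qbar}, the best constant $K$ in $|\Theta_{s,t}|\le Kh^{3\alpha}$ is finite, although so far our bound on it depends on $\delta$. Next, Chen's relation and $\Delta_{jk}=\Gamma_j\Delta_k+\Delta_j\bar\Gamma_k$ give
\begin{align*}
\Theta_{s,t}-\Theta_{s,r}-\Theta_{r,t}
={}&W^k_{r,t}\,R^2_{s,r}(\Delta_ku_t)+\WW^{jk}_{r,t}\,R^1_{s,r}(\Delta_{jk}u_t)\\
&+W^j_{s,r}\,\rho_s(\Delta_jQ^2_{r,t})+\WW^{jk}_{s,r}\,\rho_s(\Delta_{jk}Q^1_{r,t}).
\end{align*}
When \eqref{Qbar} and \eqref{Delta} are combined, the powers of $\delta$ cancel:
\[
\|\Delta_ku_t\|_2\lesssim1,\qquad\|\Delta_{jk}u_t\|_1\lesssim1,\qquad\|\Delta_jQ^2_{r,t}\|_0\lesssim h^{2\alpha},\qquad\|\Delta_{jk}Q^1_{r,t}\|_0\lesssim h^\alpha .
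\]
With Lemma \ref{lem:apriori}, each of the four terms is therefore $O(Mh^{3\alpha})$, uniformly in $\delta$. Taking for $r$ the midpoint gives $K\le2^{1-3\alpha}K+CM$, so $K\lesssim M$. Finally, since $\rho_a=0$,
\[
\rho_\tau(g)=\Theta_{a,\tau}+\int_a^\tau\rho_r\big((L-\bar L)u_r\big)\,dr .
\]
Both terms are $O(M(\tau-a))$, which is \eqref{goal}.
\end{proof}

\subsection{The propagator}\label{sec:prop}

\begin{proof}[Proof of Proposition \ref{prop:P}]
Let $\cS^m$ approximate $\cS$, and let $(s_m,x_m)\to(s,x)$. Let $\rho^m_t$ be a given row of $P^m_{s_m,t\vee s_m}(x_m,\cdot)$. By \eqref{weight} with a growing weight, these measures are bounded and tight, uniformly in $m$ and $t$. By Lemma \ref{lem:apriori}, the paths are equi-H\"older in the dual norm of $C^1_b$, which metrises weak convergence on such a set.

By the theorems of Prokhorov and Arzel\`a--Ascoli, every subsequence has a further subsequence that converges, uniformly in $t$, to a weakly continuous path $\rho$. Its value at time $s$ is the given row of $\delta_x\Id$. Tightness allows the test functions to vary with $m$, provided that they converge boundedly and locally uniformly. So the bound on $R^3$ in Lemma \ref{lem:apriori} passes to the limit, and $\rho$ is a Davie solution of $\cS$ on $[s,T]$.

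By Lemma \ref{lem:unique}, the limit depends only on $\cS$, $s$, $x$ and the row. We take it as the corresponding row of $P_{s,t}(x,\cdot)$. We have shown that
\[
P^m_{s_m,t_m}g^m(x_m)\to P_{s,t}g(x)\qquad\text{whenever }(s_m,t_m,x_m)\to(s,t,x).
\]
This means that the convergence is locally uniform and that the limit is continuous. The bound \eqref{weight} passes to the limit. The bound on $R^3$ is uniform in $x$, so integrating it against $\nu$ shows that $\nu P_{s,\cdot}$ is a Davie solution. With Lemma \ref{lem:unique}, this proves (i).

It remains to prove (ii) when $\cS^m$ has the operators of $\cS$ and $\bW^m\to\bW$. By the case already treated, we can choose smooth systems $\tilde\cS^m$ of bounded size as follows. Their coefficients are mollified at a scale below $1/m$, their drivers are uniformly within $1/m$ of $\bW^m$, and $|\tilde P^m_{s,t}g^m-P^m_{s,t}g^m|\le1/m$ on $\{|x|\le m\}$ for all $s\le t$. Then $\tilde\cS^m$ approximates $\cS$, and (ii) follows.

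For (iii), use mollified coefficients and $C^1$ drivers. Then $(\cS^m)^w$ and $\hat\cS^m$ approximate $\cS^w$ and $\hat\cS$. If $\cS$ is $1$-regular, then $(\cS^m)'$ also approximates $\cS'$. So \eqref{ident} passes to the limit by (ii), with \eqref{weight} providing domination in the pairing. The same two facts extend the identities from smooth $f$ and $\varphi$ to the stated classes.
\end{proof}

\subsection{Rough SDEs}\label{sec:rsde}

Assume \eqref{ass}. We first recall the meaning of the objects in \eqref{FK}, following \cite{DOR}. Lift $Z=(B,W)$ to $\bZ$ by taking the Stratonovich lift of $B$, the given lift of $W$, and
\[
\int_s^tW^k_{s,r}\,dB^i_r\quad\text{(a Wiener integral)},\qquad\int_s^tB^i_{s,r}\,dW^k_r:=B^i_{s,t}W^k_{s,t}-\int_s^tW^k_{s,r}\,dB^i_r .
\]
Fix $1/3<\alpha'<\alpha''<\alpha$. The mixed integrals are linear in $W$, and their $L^q$ norms are $O(\|W\|_{\alpha''}h^{\alpha''+1/2})$ for every $q<\infty$. By Kolmogorov's criterion for rough paths \cite[Theorems 3.1 and 3.3]{FH}, $\bZ$ is almost surely a weakly geometric $\alpha'$-H\"older rough path. Moreover, $\bW^m\to\bW$ implies convergence in the $\alpha''$-H\"older metric by interpolation, and hence $\bZ^m\to\bZ$ in probability in the $\alpha'$-H\"older metric.

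Define $X=X^{s,x}$ and $I=I^{s,x}$ pathwise by
\[
dX=v_0(X)\,dt+(\sigma,\beta)(X)\,d\bZ,\quad X_s=x,\qquad I_t=\int_s^tc(X_r)\,dr+\int_s^t(0,\gamma)(X_r)\,d\bZ_r .
\]
Equivalently, as in \cite{DFS}, one may use the It\^o lift of $B$ and the drift $b$.

We use Lyons' theorem in the following form \cite[Chapter 8]{FH}. For $C^3_b$ vector fields, $X$ exists and is unique. On bounded sets of drivers, it is bounded in the controlled path seminorm and depends uniformly continuously on $\bZ$ in the supremum norm, uniformly in $(s,x)$. The $C^1_b$ drift does not affect the fixed point proof, because $X\mapsto\int v_0(X)\,dt$ is Lipschitz from the supremum norm to the $2\alpha'$-H\"older norm, with a small constant on short intervals.

The same continuity holds for $I$. Indeed, by \eqref{rint} the rough integral is uniformly close to its compensated Riemann sum on a fixed fine partition, and $c$, $\gamma$, $D\gamma$ are bounded and Lipschitz. Thus $\bW^m\to\bW$ implies
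\begin{equation}\label{eta}
\eta_m:=\sup_{s,t,x}\big(|X^m_t-X_t|+|I^m_t-I_t|\big)\to0\quad\text{in probability.}
\end{equation}
If $W\in C^1$, the terms of $\bZ$ that involve $W$ contribute only Riemann--Stieltjes integrals. Then $X$ is the classical SDE solution, by the consistency of rough and stochastic integration \cite[Chapters 5 and 9]{FH}.

\begin{lemma}[Feynman--Kac formula]\label{lem:FK}
For $f\in C_b$ we have $P_{s,t}f(x)=\E[f(X_t)e^{I_t}]$. If $f$ is uniformly continuous and $\bW^m\to\bW$, then $P^m_{s,t}f(x)\to P_{s,t}f(x)$ uniformly in $(s,t,x)$.
\end{lemma}

\begin{proof}
First let $W\in C^1$. By It\^o's formula, the right-hand side defines a Davie solution starting from $\delta_x$. So the formula follows from Lemma \ref{lem:unique}. Applying it with $(2c,2\gamma)$ in place of $(c,\gamma)$, and using \eqref{weight}, we get
\[
\E\,e^{2I_t}\lesssim1 .
\]
The constant depends on $W$ only through its rough path norm. By \eqref{eta} and Fatou's lemma, this bound holds for every $\bW$.

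For general $\bW$, approximate by $C^1$ paths. The left-hand side of the formula converges by Proposition \ref{prop:P}(ii). The right-hand side converges by \eqref{eta} and uniform integrability.

Finally, let $f$ have a bounded modulus of continuity $\omega$. Then
\[
|P^m_{s,t}f(x)-P_{s,t}f(x)|\le\E\Big[\big(\omega(\eta_m)+\|f\|_0(\eta_m\wedge1)\big)\big(e^{I^m_t}+e^{I_t}\big)\Big].
\]
By the Cauchy--Schwarz inequality and \eqref{eta}, this tends to zero uniformly.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} I.~Bailleul and M.~Gubinelli, \emph{Unbounded rough drivers}, Ann. Fac. Sci. Toulouse Math. \textbf{26} (2017); arXiv:1501.02074.

\bibitem{BFLZ} F.~Bugini, P.~K. Friz, K.~L\^e and H.~Zhang, \emph{Rough stochastic filtering}, arXiv:2509.11825.

\bibitem{BFS} F.~Bugini, P.~K. Friz and W.~Stannat, \emph{Parameter dependent rough SDEs with applications to rough PDEs}, arXiv:2409.11330.

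\bibitem{CLL} T.~Cass, C.~Litterer and T.~Lyons, \emph{Integrability and tail estimates for Gaussian rough differential equations}, Ann. Probab. \textbf{41} (2013), 3026--3050.

\bibitem{CN} M.~Coghi and T.~Nilssen, \emph{Rough nonlocal diffusions}, Stochastic Process. Appl. \textbf{141} (2021); arXiv:1905.07270.

\bibitem{Davie} A.~M. Davie, \emph{Differential equations driven by rough paths: an approach via discrete approximation}, Appl. Math. Res. Express (2008), Art. ID abm009.

\bibitem{DGHT} A.~Deya, M.~Gubinelli, M.~Hofmanov\'a and S.~Tindel, \emph{A priori estimates for rough PDEs with application to rough conservation laws}, J. Funct. Anal. \textbf{276} (2019); arXiv:1604.00437.

\bibitem{DFS} J.~Diehl, P.~K. Friz and W.~Stannat, \emph{Stochastic partial differential equations: a rough path view}, arXiv:1412.6557 (2014). Published, with an extended title, in Ann. Fac. Sci. Toulouse Math. \textbf{26} (2017). Statements and numbering refer to the 2014 version.

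\bibitem{DOR} J.~Diehl, H.~Oberhauser and S.~Riedel, \emph{A L\'evy area between Brownian motion and rough paths with applications to robust nonlinear filtering and rough partial differential equations}, Stochastic Process. Appl. \textbf{125} (2015), 161--181.

\bibitem{DL} R.~J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. \textbf{98} (1989), 511--547.

\bibitem{FH} P.~K. Friz and M.~Hairer, \emph{A course on rough paths}, 2nd ed., Springer, 2020.

\bibitem{FHL} P.~K. Friz, A.~Hocquet and K.~L\^e, \emph{Rough stochastic differential equations}, arXiv:2106.10340.

\bibitem{FNS} P.~K. Friz, T.~Nilssen and W.~Stannat, \emph{Existence, uniqueness and stability of semi-linear rough partial differential equations}, arXiv:1809.00841.

\bibitem{GLN} L.~Galeati, J.-M. Leahy and T.~Nilssen, \emph{On the well-posedness of (nonlinear) rough continuity equations}, arXiv:2502.04982.

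\bibitem{HN} A.~Hocquet and T.~Nilssen, \emph{An It\^o formula for rough partial differential equations and some applications}, arXiv:1806.10427.

\bibitem{Krylov} N.~V. Krylov, \emph{Introduction to the theory of diffusion processes}, Amer. Math. Soc., 1995.

\end{thebibliography}

\end{document}
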